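\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Nc}{\mathcal{N}}

\begin{document}

\begin{center}
{\large\bf Regular D-type inflation in the minimal supergravity\\ and the K\"ahler curvature required by Planck-ACT-SPT data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The slow-roll reconstruction of D-type inflation is solved under a constraint on the K\"ahler geometry. A scalar spectrum on a finite range of e-folds comes from a smooth, geodesically complete plateau model with curvature in a given interval if and only if that interval contains certain curvatures computed from the spectrum. At large $N$, the tilt $n_s=1-\beta/N$ with $\beta=2\theta\cot\theta$ forces a negative curvature to vary by the factor $1/\cos^2\theta$, and this factor is optimal. Elementary regular models are given for every $1<\beta<2$. For K\"ahler potentials built from a real-rooted polynomial of degree $n$, the tilt is attainable precisely when $n\geq 1+27(2-\beta)/\beta^3$. Models of degree three and seven fit the current data.
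\end{abstract}

\section{Introduction}

One real scalar suffices to account for the primordial perturbations seen in the cosmic microwave background (CMB), but the observations do not select its potential. Supergravity adds a geometrical input. In the minimal supergravity, where the inflaton is the only scalar of a massive vector multiplet, one real function $J(C)$ determines both the D-type potential and the metric of a K\"ahler surface \cite{VP,FKR,FKLP}.

Any potential that is the square of a monotonic function can be obtained in this way \cite{FKLP}, so a fit to the data always exists. The associated surface, however, may be incomplete or singular. The surfaces of constant curvature were classified, and many other examples were examined, in Refs.~\cite{FS,FFS1,FFS2}. Constant curvature with an infinite plateau gives the $\alpha$-attractors \cite{FKLP,KLR}, with $n_s\simeq1-2/N$.

Recent measurements prefer a larger scalar tilt. We take
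\begin{align}
\text{Planck+ACT+BAO \cite{ACT}:}\quad & n_s=0.9752\pm0.003~,\label{act}\\
\text{CMB+DESI \cite{Balk}:}\quad & n_s=0.9728\pm0.0029~,\label{desi}\\
\text{SPT+Planck+ACT \cite{SPT}:}\quad & n_s=0.9684\pm0.003~,\label{spa}
\end{align}
together with the bound $r<0.036$ on the tensor-to-scalar ratio \cite{BK} and the running $\alpha_s=0.0062\pm0.0104$ at 95\% C.L. \cite{ACT}.

Such tilts can be reached with inverse-power plateaus and their interpolations, see e.g., Refs.~\cite{KL1,KL2,KL3,German}. In F-term realisations of those models the potential and the geometry are chosen independently. The D-type case was addressed by Aldabergenov and Ketov \cite{AK}. They reconstructed $J$ approximately from $n_s=1-\beta/N$, and for $\beta=3/2$ they promoted the result to a model with $V\propto(1-4N_0/\phi^2)^2$. That model is viable, but its K\"ahler curvature $-12/\phi^2$ diverges at a finite distance, behind the potential wall.

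The closest work in method is that of Nandi \cite{Nandi}. Outside supergravity, he ordered the e-fold numbers of potentials having equal $n_s$ and $r$ by means of the function $(\ln|(\sqrt V)_{,\phi}|)_{,\phi\phi}$. Our comparison argument in Sec.~3.1 is an analogue of his for the K\"ahler curvature, which is a different function. We combine it with a global condition from the plateau and with a converse construction.

In this paper we determine exactly which curvatures are compatible with given CMB data in a regular D-type plateau model. This gives the least possible variation of the curvature and a sharp range for $r$. We also replace the singular model of Ref.~\cite{AK} by regular elementary models for all $1<\beta<2$, and find the largest tilt available to a class of no-scale-type K\"ahler potentials. As in Ref.~\cite{AK}, the observables are taken at leading order in slow roll (SR), with inflation ending at $\epsilon_V=1$.

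Sec.~2 relates the tilts to the curvature. Sec.~3 contains the reconstruction criterion, its consequences and the new models. We conclude in Sec.~4.

\section{Cosmological tilts and K\"ahler curvature}

With $M_{\rm Pl}=1$, the scalar sector of the theory is \cite{VP,FKLP}
\begin{equation}
e^{-1}\mathcal L=\tfrac12R-\tfrac12J_{,CC}(\partial C)^2-\tfrac12g^2J_{,C}^2~.
\end{equation}
It results from gauging the shift of ${\rm Im}\,T$ for the K\"ahler potential $K=2J(C)$, where $C=T+\bar T$. Let $d\phi=\sqrt{J_{,CC}}\,dC$, denote $d/d\phi$ by a prime, and put
\begin{equation}
D=J_{,C}~,\qquad f=D'=\sqrt{J_{,CC}}~,\qquad V=\tfrac12g^2D^2~.
\end{equation}
With $B=2\,{\rm Im}\,T$, the metric and its Gaussian curvature are \cite{FS,FFS2}
\begin{equation}\label{curv}
d\ell^2=d\phi^2+f^2dB^2~,\qquad \R=-\frac{f''}{f}=-\frac{(\ln J_{,CC})_{,CC}}{2J_{,CC}}~.
\end{equation}
The Starobinsky model has $\R=-2/3$. Conversely, any $D(\phi)$ with $f>0$ defines a model through $dC=d\phi/f$ and $dJ=D\,dC$.

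We call a model a {\it regular plateau model} if $D(\phi)$ is smooth on the whole real line, has $f>0$, has a zero, and is bounded from above. Such a model is ghost-free. Its metric is geodesically complete, being a warped product of complete lines. The zero of $D$ is its unique vacuum, which is supersymmetric and Minkowski. Inflation takes place at $D>0$, with $\phi$ decreasing.

It is convenient to use the variables (cf. Ref.~\cite{Nandi})
\begin{equation}\label{uh}
u=\frac fD~,\qquad h=-\frac{f'}{f}~,\qquad u'=-u(u+h)~,\qquad h'=h^2+\R~.
\end{equation}
Then $\epsilon_V=2u^2$ and $\eta_V=2u(u-h)$, and the observables are
\begin{equation}\label{obs}
r=32u^2~,\qquad \Delta\equiv1-n_s-\frac r4=4uh~,\qquad P_\zeta=\frac{g^2D^2}{96\pi^2u^2}~.
\end{equation}
The number $N$ of e-folds left until $u=1/\sqrt2$ obeys
\begin{equation}\label{efolds}
dN=\frac{d\phi}{2u}=\frac{dJ}{2}~.
\end{equation}

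Equations \eqref{uh}--\eqref{efolds} give $\alpha_s=-dn_s/dN=8u^2(\R-4u^2-5uh)$, that is,
\begin{equation}\label{local}
\R=\frac{4\alpha_s}{r}+\frac{5\Delta}{4}+\frac r8~.
\end{equation}
This is a rewriting of the formulae for the running in Refs.~\cite{AK,Nandi}. It shows that, for $\Delta>0$, positive running requires positive curvature.

The local reconstruction is standard \cite{HB,Chiba,AK}. Let a smooth function $n_s(N)$ be given on a window $N_-\leq N\leq N_+$, together with $r$ at one point. The same equations give
\begin{equation}\label{window}
\frac{d\ln r}{dN}=n_s-1+\frac r8~,\qquad \frac{d\phi}{dN}=\sqrt{\frac r8}~,\qquad \frac{d\ln D}{dN}=\frac r{16}~.
\end{equation}
They fix $D(\phi)$ on an interval $[\phi_-,\phi_+]$, up to a shift of $\phi$ and a normalisation. The CMB amplitude then fixes $g$. Subscripts $\pm$ refer to the two ends of the window, and we assume $0<r<16$ on it and $\Delta_\pm>0$.

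The remaining problem is global. The model must be continued to a plateau on one side, and to a vacuum on the other side with exactly $N_-$ e-folds left.

\section{Regular inflation in the minimal supergravity}

\subsection{Reconstruction at prescribed curvature}

We first compare two continuations to $\phi<\phi_-$. In terms of $s=\phi_--\phi$ and $z=1/u$, Eqs.~\eqref{uh} and \eqref{efolds} read
\begin{equation}
h_{,s}=-\R-h^2~,\qquad z_{,s}=-1-hz~,\qquad N=\frac12\int_0^{s_e}z\,ds~,
\end{equation}
where $s_e$ is the first point with $z=\sqrt2$. Take two models with the same $u_-$ and $h_-$, and suppose that $\tilde\R(s)<\R(s)$ while both inflate. Subtracting their equations gives
\begin{align}
(\tilde h-h)_{,s}+(\tilde h+h)(\tilde h-h)&=\R-\tilde\R~,\\
(z-\tilde z)_{,s}+h(z-\tilde z)&=(\tilde h-h)\tilde z~.
\end{align}
These are linear equations for the differences, with zero initial values. The first yields $\tilde h>h$ for $s>0$, and the second then yields $z>\tilde z$. Hence $\tilde s_e<s_e$, and
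\begin{equation}\label{comp}
\tilde\R<\R\quad\Longrightarrow\quad\tilde N<N~.
\end{equation}

Let $\Nc(\lambda)$ be the e-fold number of the continuation with constant curvature $\R=-\lambda^2$, $\lambda\geq0$. It has
\begin{equation}\label{fconst}
f=f_-\Big(\cosh\lambda s+\frac{h_-}{\lambda}\sinh\lambda s\Big)~,
\end{equation}
with the obvious limit at $\lambda=0$. Since $h>0$, we have $z_{,s}<-1$, so the end point and $\Nc$ depend continuously on $\lambda$. By Eq.~\eqref{comp}, $\Nc$ is strictly decreasing. Also $z\leq z_-/\cosh\lambda s$, so $\Nc\leq\pi z_-/(4\lambda)\to0$ as $\lambda\to\infty$. Assuming $N_-<\Nc(0)$, there is therefore a unique $\lambda_->0$ with
\begin{equation}\label{lam}
\Nc(\lambda_-)=N_-~.
\end{equation}

The function $\Nc$ is elementary. For $\lambda>h_-$ the continuation is one of the constant-curvature models of Ref.~\cite{FFS1},
\begin{equation}\label{sin}
J=\frac{\Gamma C-\ln\sin C}{\lambda^2}~,\qquad h=\lambda\cos C~,\qquad u=\frac{\lambda}{\Gamma\sin C-\cos C}~.
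\end{equation}
Let $\theta$ and $\theta_e<\theta$ be the values of $C$ at $\phi_-$ and at the end of inflation. They and $\Gamma$ are fixed by
\begin{equation}\label{theta}
\cos\theta=\frac{h_-}{\lambda}~,\qquad \Gamma=\frac{\lambda/u_-+\cos\theta}{\sin\theta}~,\qquad \Gamma\sin\theta_e-\cos\theta_e=\sqrt2\,\lambda~,
\end{equation}
and Eq.~\eqref{efolds} gives
\begin{equation}\label{Nexact}
\Nc(\lambda)=\frac1{2\lambda^2}\left[\Gamma(\theta-\theta_e)-\ln\frac{\sin\theta}{\sin\theta_e}\right]~.
\end{equation}
For $\lambda<h_-$ the trigonometric functions become hyperbolic ones. For $\lambda=h_-$ one has the $\alpha$-attractor $J=(\Gamma C-\ln C)/\lambda^2$.

We can now state the reconstruction criterion.

\begin{quote}\it
Let $I$ be an open interval. A regular plateau model that reproduces the data on the window and has $\R\in I$ everywhere exists if and only if $I$ contains the values \eqref{local} on the window and the two numbers
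\begin{equation}\label{crit}
\R_+=-h_+^2=-\frac{2\Delta_+^2}{r_+}~,\qquad \R_-=-\lambda_-^2~.
\end{equation}
\end{quote}

To prove necessity, we show that $\R$ takes both values \eqref{crit}. For $\R_+$, consider $w=f'+h_+f$. It vanishes at $\phi_+$ and satisfies
\begin{equation}
\big(e^{-h_+\phi}w\big)'=-(\R-\R_+)\,e^{-h_+\phi}f~.
\end{equation}
Suppose that $\R\neq\R_+$ for all $\phi\geq\phi_+$. Then $e^{-h_+\phi}w$ is strictly monotonic. Hence $w$ has a fixed sign, and $|w|\geq k\,e^{h_+\phi}$ at large $\phi$ for some $k>0$. Integrating $(e^{h_+\phi}f)'=e^{h_+\phi}w$ gives $f\to-\infty$ or $f\to+\infty$. The first possibility contradicts $f>0$, and the second contradicts the boundedness of $D$.

For $\R_-$, suppose that $\R\neq\R_-$ between $\phi_-$ and the end of inflation. Then $\R-\R_-$ has a fixed sign there. By Eq.~\eqref{comp}, the e-fold number differs from $\Nc(\lambda_-)=N_-$, which is a contradiction.

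To prove sufficiency, extend the curvature \eqref{local} smoothly to a slightly larger interval of $\phi$, keeping its values in $I$, and call it $\R_0$. Let $\chi(t)\in[0,1]$ be smooth, with $\chi=0$ for $t\leq0$ and $\chi=1$ for $t\geq1$. Outside the window set
\begin{equation}\label{glue}
\R=\begin{cases}(1-\chi)\R_0-\chi\mu^2~,&\chi=\chi\big((\phi-\phi_+)/\varepsilon\big)~,\quad\phi\geq\phi_+~,\\[2pt]
(1-\chi)\R_0-\chi\lambda^2~,&\chi=\chi\big((\phi_--\phi)/\varepsilon\big)~,\quad\phi\leq\phi_-~.\end{cases}
\end{equation}
Here $\mu\in[\mu_1,\mu_2]$ and $\lambda\in[\lambda_1,\lambda_2]$, where $0<\mu_1<h_+<\mu_2$ and $0<\lambda_1<\lambda_-<\lambda_2$ are chosen so that $-\mu^2$ and $-\lambda^2$ stay in $I$. The function \eqref{glue} is smooth and takes values in $I$. Continue $f$ by the linear equation $f''=-\R f$, and $D$ by integration. Across the two layers of width $\varepsilon$, the quantities $f$, $h$ and $D$ change by $O(\varepsilon)$, uniformly in $\mu$ and $\lambda$.

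On the plateau side, $h(\phi_++\varepsilon)-\mu$ is continuous in $\mu$. For small $\varepsilon$ it is positive at $\mu_1$ and negative at $\mu_2$, so it has a zero. For that $\mu$ we have $f\propto e^{-\mu\phi}$ beyond the layer. Thus $f>0$ there, and $D$ is bounded from above.

On the other side, $h$ is positive throughout the layer, and beyond it $f$ has the form \eqref{fconst}. Thus $f>0$ and $D\to-\infty$, so $D$ has a zero. Since $z_{,s}<-1$, the e-fold number is continuous in $\lambda$ and tends to $\Nc(\lambda)$ as $\varepsilon\to0$. For small $\varepsilon$ it is above $N_-$ at $\lambda_1$ and below $N_-$ at $\lambda_2$. It therefore equals $N_-$ at some intermediate $\lambda$. This completes the proof.

If only $(n_s,r,N)$ at one pivot scale are prescribed, the same proof applies with $\phi_+=\phi_-$ and any constant $\R_0\in I$. The criterion then consists of the two numbers \eqref{crit} alone. As $\varepsilon\to0$, the model becomes an $\alpha$-attractor joined at the pivot to the constant-curvature model with $\lambda=\lambda_-$.

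For negative curvature, our assumptions on the data lose no generality. In that case $f$ is convex, positive and integrable at $+\infty$. Hence $h>0$, which gives $\Delta>0$ and makes $r$ increase monotonically to its final value 16. Equation \eqref{comp} gives $N_-<\Nc(0)$.

\subsection{Optimal bounds from the CMB data}

For a negatively curved model define the pinching ratio $Q=\sup|\R|/\inf|\R|$. Consider pivot data with $\lambda_->h_-$, which means that the $\alpha$-attractor with the same $n_s$ and $r$ has too many e-folds. By the criterion, the infimum of $Q$ over all negatively curved regular plateau models with those data is
\begin{equation}\label{Q}
Q_{\min}=\frac{\R_-}{\R_+}=\frac1{\cos^2\theta}~.
\end{equation}
Table~\ref{t1} lists some values. Each row can be checked by inserting $\theta$ into Eqs.~\eqref{theta} and \eqref{Nexact}.

\begin{table}[h]
\centering
\begin{tabular}{cc|cccc}
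$n_s$&$r$&$\theta$&$\R_+$&$\R_-$&$Q_{\min}$\\ \hline
0.9684&0.003&0.559&$-0.634$&$-0.883$&1.4\\
0.9728&0.003&0.824&$-0.466$&$-1.01$&2.2\\
0.9752&0.003&0.932&$-0.386$&$-1.08$&2.8\\
0.9752&0.010&0.934&$-0.0995$&$-0.281$&2.8\\
0.9752&0.036&1.034&$-0.0139$&$-0.0530$&3.8
\end{tabular}
\caption{Two curvatures attained by every regular plateau model with the given $n_s$ and $r$ at $N=55$.}\label{t1}
\end{table}

The result simplifies at large $N$. Let $u\to0$ at the pivot, with $h$ and $\lambda$ fixed. Equation \eqref{theta} gives $\Gamma=\lambda/(u\sin\theta)+O(1)$ and $\theta_e=O(u)$. Hence $N=\theta\cot\theta/(2uh)+O(\ln u)$. Since $1-n_s=4uh+8u^2$, we obtain
\begin{equation}\label{beta}
\beta\equiv N(1-n_s)=2\theta\cot\theta+O\Big(\frac{\ln N}{N}\Big)~.
\end{equation}
Each $0<\beta<2$ corresponds to one $\theta\in(0,\pi/2)$. For example, $\beta=3/2$ gives $\theta\approx0.845$ and $Q_{\min}\approx2.27$.

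In the same limit $\R_+=-2\beta^2/(N^2r)$. Therefore the tilt $1-\beta/N$ is possible with $-\kappa_2<\R<-\kappa_1<0$ if and only if
\begin{equation}\label{rwin}
\frac{2\beta^2}{\kappa_2\cos^2\theta}<N^2r<\frac{2\beta^2}{\kappa_1}~.
\end{equation}
As $\beta\to2$, this becomes the $\alpha$-attractor range $8/\kappa_2<N^2r<8/\kappa_1$. For $\beta=3/2$ it reads $10.2/\kappa_2<N^2r<4.5/\kappa_1$. A higher tilt of this size thus narrows the range of $r$ from both sides.

Now impose the ansatz $n_s=1-\beta/N$ of Ref.~\cite{AK} on a whole window, in the same limit and with $N_+/N_-$ fixed. Equations \eqref{window} and \eqref{local} give $r\propto N^{-\beta}$ and $\R=-4\beta/(N^2r)$. These curvatures lie between $\R_-$ and $\R_+$, because $N^2r$ increases with $N$ and $1<2/\beta=\tan\theta/\theta<1/\cos^2\theta$. Hence
\begin{equation}
Q_{\min}=\frac{1}{\cos^2\theta}\left(\frac{N_+}{N_-}\right)^{2-\beta}~.
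\end{equation}
For $\beta=3/2$ between 50 and 60 e-folds this is about 2.5. The spectrum targeted in Ref.~\cite{AK} therefore needs no singularity, only this modest variation of the curvature.

The plateau condition is essential for these bounds. The model \eqref{sin} on $0<C<\pi$ reproduces any row of Table~\ref{t1} at constant curvature, but its potential is unbounded at both ends.

\subsection{Regular models with elementary $J$-functions}

The models of Sec.~3.1 are optimal but are defined by gluing. Real-analytic models with bounded negative curvature also exist. For $1<\beta<2$ and $A>0$, take
\begin{equation}\label{power}
2J=C-\ln C-AC^{2-\beta}~,\qquad C>0~,
\end{equation}
so that
\begin{equation}
2D=1-\frac1C-A(2-\beta)C^{1-\beta}~,\qquad 2f^2=\frac1{C^2}+A(2-\beta)(\beta-1)C^{-\beta}~.
\end{equation}
Since $2f^2\geq C^{-2}$, the field $\phi=\int f\,dC$ covers the real line. As $D$ increases from $-\infty$ to $1/2$, this is a regular plateau model. A sum of strictly log-convex functions is strictly log-convex, so Eq.~\eqref{curv} gives $\R<0$. The curvature tends to $-2$ as $C\to0$ and to $0$ as $C\to\infty$, so it is bounded.

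At large $N$ we have $C\simeq4N$ and $\Delta=-2(\ln f^2)_{,C}/D\simeq4\beta/C$. Thus
\begin{equation}
n_s\simeq1-\frac\beta N~,\qquad r\simeq\frac{64A(2-\beta)(\beta-1)}{(4N)^\beta}~.
\end{equation}
These are the predictions of an inverse-power plateau \cite{KL1}. For $\beta=3/2$ and $A=2\sqrt{N_0}$, Eq.~\eqref{power} is the model of Ref.~\cite{AK} with a logarithm added. The logarithm removes the singularity and preserves the asymptotic values of $n_s$ and $r$.

The fractional power can be avoided altogether. Consider
\begin{equation}\label{poly}
2J=C-\ln p(C)~,\qquad p(C)=\prod_{i=1}^n(C+c_i)~,\qquad 0=c_1\leq c_2\leq\dots\leq c_n~,
\end{equation}
on $C>0$. Shifting and rescaling $C$ brings any real-rooted polynomial and any positive linear term to this form. The logarithm is the restriction of the no-scale-type potential $-\sum_i\ln(T_i+\bar T_i)$ to the line $T_i=T+c_i/2$. Vanishing shifts give the discrete $\alpha$-attractors $3\alpha=n$, which for $n\leq7$ are those of the seven-disk construction \cite{FK}. We use this only as a motivation, since the model \eqref{poly} has a single physical scalar.

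With $S_k=\sum_i(C+c_i)^{-k}$, we find
\begin{equation}\label{polygeo}
2D=1-S_1~,\qquad 2f^2=S_2~,\qquad \R=-\frac{6S_2S_4-4S_3^2}{S_2^3}~.
\end{equation}
As before, $S_2\geq C^{-2}$ shows that these are regular plateau models. Their curvature obeys
\begin{equation}\label{pinch}
-2\leq\R\leq-\frac2n~.
\end{equation}
To see this, put $q_i=(C+c_i)^{-2}/S_2$, so that $\sum q_i=1$ and
\begin{equation}
-\R=6\sum q_i^2-4\Big(\sum q_i^{3/2}\Big)^2~.
\end{equation}
The Cauchy--Schwarz inequality gives $-\R\geq2\sum q_i^2\geq2/n$. For the other bound, first let the largest weight satisfy $q_1\leq1/2$. Then
\begin{equation}
-\R\leq\sum(6q_i^2-4q_i^3)=2-2\sum q_i(1-q_i)(1-2q_i)\leq2~.
\end{equation}
If instead $q_1=1-t>1/2$, then
\begin{equation}
\Big(\sum q_i^{3/2}\Big)^2\geq q_1^3+2q_1^{3/2}\sum_{i>1}q_i^{3/2}\geq q_1^3+\sum_{i>1}q_i^2~.
\end{equation}
Hence $-\R\leq6q_1^2-4q_1^3+2t^2=2-4t^2(1-t)\leq2$.

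The observables follow from Eqs.~\eqref{obs} and \eqref{efolds}:
\begin{equation}\label{polyobs}
r=\frac{64S_2}{(1-S_1)^2}~,\quad n_s=1-\frac r4-\frac{8S_3}{S_2(1-S_1)}~,\quad 4N=C-C_e-\ln\frac{p(C)}{p(C_e)}~.
\end{equation}
The end point $C_e$ is the unique root of $S_1+2\sqrt{S_2}=1$, and it satisfies $3\leq C_e\leq n+2\sqrt n$. Therefore
\begin{equation}
0\leq C-4N\leq n+2\sqrt n+n\ln(C/3)~.
\end{equation}
Put $x_i=C/(C+c_i)\in(0,1]$, so that $x_1=1$. At fixed $n$, and uniformly in the shifts,
\begin{equation}\label{b}
N(1-n_s)=b+O\Big(\frac{\ln N}N\Big)~,\qquad b=\frac{2\sum x_i^3}{\sum x_i^2}~,
\end{equation}
while $N^2r=4\sum x_i^2$ to the same accuracy.

Clearly $b\leq2$, so at this order unequal shifts always raise the tilt. To find the smallest $b$, let $\beta_n$ be the positive root of
\begin{equation}\label{cubic}
(n-1)\beta_n^3=27(2-\beta_n)~.
\end{equation}
For $x\geq0$ one has
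\begin{equation}
2x^3-\beta_nx^2+\frac{\beta_n^3}{27}=\Big(x-\frac{\beta_n}3\Big)^2\Big(2x+\frac{\beta_n}3\Big)\geq0~.
\end{equation}
Applying this to $x_2,\dots,x_n$ gives
\begin{equation}
\sum_i(2x_i^3-\beta_nx_i^2)\geq2-\beta_n-(n-1)\frac{\beta_n^3}{27}=0~.
\end{equation}
Thus $b\geq\beta_n$, with equality only for $x_2=\dots=x_n=\beta_n/3$. The optimal models therefore belong to the family
\begin{equation}\label{two}
2J=C-\ln C-(n-1)\ln(C+c)~,
\end{equation}
with $c=(3/\beta_n-1)C$ at the pivot. Lowering $c$ to zero sweeps out all of $\beta_n\leq b\leq2$. We arrive at the following sharp result.

\begin{quote}\it
At leading order in $1/N$, the tilt $n_s=1-\beta/N$ with $0<\beta\leq2$ is attained at the pivot by a model \eqref{poly} of degree $n$ if and only if
\begin{equation}\label{degree}
n\geq1+\frac{27(2-\beta)}{\beta^3}~.
\end{equation}
\end{quote}

For $n=1,\dots,7$ the limiting values are $\beta_n=2$, $1.788$, $1.661$, $1.570$, $3/2$, $1.443$ and $1.396$. The value $\beta=3/2$ of Ref.~\cite{AK} is first reached at $n=5$.

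Table~\ref{t2} gives two examples of Eq.~\eqref{two}. The entries are evaluated from the closed formulae \eqref{local}, \eqref{polygeo} and \eqref{polyobs}, without the large-$N$ expansion.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|ccc}
model&$N$&$C$&$n_s$&$r$&$10^4\alpha_s$\\ \hline
$n=3$, $c=200$&50&208.66&0.9672&0.0023&$-6.6$\\
($C_e=3.030$)&55&228.85&0.9702&0.0020&$-5.4$\\
&60&249.03&0.9727&0.0017&$-4.5$\\ \hline
$n=7$, $c=250$&50&210.90&0.9722&0.0034&$-5.5$\\
($C_e=3.074$)&55&231.25&0.9747&0.0030&$-4.5$\\
&60&251.58&0.9767&0.0026&$-3.7$
\end{tabular}
\caption{The SR predictions of the models \eqref{two}.}\label{t2}
\end{table}

The cubic model differs from the Starobinsky model only by the shift $c$. At $N=55$ it lies within $1\sigma$ of both \eqref{desi} and \eqref{spa}. The model of degree seven lies within $1\sigma$ of \eqref{act} for $50\leq N\leq60$, and its CMB normalisation at $N=55$ is $g\approx2.8\times10^{-5}$. Both satisfy the bounds on $r$ and $\alpha_s$.

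The shift has to be of order $4N$, but it needs no fine adjustment. For $n=7$, Eq.~\eqref{b} gives $b<3/2$ throughout $0.55\leq c/C\leq2.2$.

\section{Conclusion}

In the minimal supergravity, the CMB spectrum determines the K\"ahler curvature on the observed window and two further values that the curvature must take. One comes from the existence of the plateau, and the other from the duration of inflation. We showed that there is no other restriction on the range of the curvature of a regular plateau model. For negative curvature, the central Planck+ACT tilt at $N=55$ and $r=0.003$ requires a variation by a factor of about 2.8.

The singularity and the restriction to $\beta=3/2$ in the model of Ref.~\cite{AK} can both be removed, as Eq.~\eqref{power} shows. The data can also be fitted by two logarithms with integer coefficients, with $r$ near $(2\text{--}3)\times10^{-3}$ in our examples, and Eq.~\eqref{degree} gives the limit of that mechanism.

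The tables rest on the leading SR formulae and involve no numerical integration or likelihood analysis. The microscopic origin of the shifts $c_i$, reheating and supersymmetry breaking after inflation are left open.

\end{document}
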